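\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\mfk\mathfrak
\newcommand\mcl\mathcal
\newcommand\mbb\mathbb
\newcommand\onm\operatorname

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Structural Stability of the Relative Equilibria and the
Energy-Casimir Map of a Hamiltonian System with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a proper Hamiltonian action, not necessarily free, of a Lie
group $G$ with finitely many components. For an open and dense set of
invariant Hamiltonians the relative equilibria form a Whitney
stratified set, which small perturbations change only by an equivariant
homeomorphism of phase space. When the Lie algebra is reductive, and so
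for every action of a compact group, we prove more. Generically the
relative equilibria are isolated in every reduced space, the
Hamiltonian has a polynomial normal form over compact sets, with
Casimirs as coefficients, and the energy-Casimir map is topologically
stable whenever it is proper. Open sets of examples show that neither
reductivity nor properness can be omitted, that the homeomorphisms
cannot be made smooth, and that the corresponding statement for the
unreduced energy-momentum map is false.
\end{abstract}

\section*{Introduction}

Let $G$ be a Lie group with finitely many components and Lie algebra
$\mfk g$. Suppose that $G$ acts properly and symplectically on
$(P,\omega)$, with an equivariant momentum map $J:P\to\mfk g^*$, so
that $dJ_\xi(p)=\omega(\xi.p,\cdot)$. A point $p$ is a relative
equilibrium of an invariant Hamiltonian $H$, with generator $\xi$, if
$dH(p)=dJ_\xi(p)$. We write $\mcl E(H)$ for the set of these points and
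$X$ for the orbit space $P/G$.

Patrick and Roberts [2000] described $\mcl E(H)$ for a dense set of
Hamiltonians when $G$ is compact and connected and acts freely. It is
then Whitney stratified by the conjugacy class of
$K=G_{J(p)}\cap G_\xi$, the quotient of a stratum has dimension
$2\dim Z(K)-\dim K$, and the transverse singularity is the variety of
commuting pairs in the Lie algebra of $K/Z(K)$. Wulff [2003] studied
persistence for free actions of noncompact groups. Montaldi and
Rodr\'\i guez-Olmos [2015] raised the question of nonfree actions. For
compact groups Sommerfeld [2018] (see also Sommerfeld [2020]) extended
the transversality condition to such actions, using the equivariant
transversality of Bierstone [1977] and Field [1977], and showed that the
Patrick--Roberts description holds generically on each manifold of
constant isotropy.

Our concern is whether the whole picture survives a perturbation of
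$H$. Theorem~\ref{th1} removes the assumptions of freeness, compactness
and connectedness, and shows that, for an open and dense set of
Hamiltonians, the stratified set $\mcl E(H)$ is stable up to an
equivariant homeomorphism of $P$. That homeomorphism ignores energy and
momentum, however, and so it does not control bifurcations. In the
program of Smale [1970] one wants to know how the relative equilibria
lie over the energy-momentum space, and how the reduced energy levels
change across them.

Suppose that $\mfk g$ is reductive. Compose a generating set of
invariant polynomials on $\mfk g^*$ with $J$, to obtain the Casimir map
$y:X\to\mbb R^m$. For compact $G$ its fibers are exactly the reduced
phase spaces. Our main result is Theorem~\ref{th3}. \emph{For an open
and dense set of invariant Hamiltonians, the relative equilibria are
isolated on every level of $y$, and if $(H,y):X\to\mbb R^{1+m}$ is
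proper then it is topologically stable, by homeomorphisms which lift
equivariantly to $P$ and preserve the relative equilibria and their
types.} Only one component of this map can be perturbed. The others are
fixed and usually very singular, as is $X$, so the Thom--Mather theorem
does not apply.

One would like the same statement for $(H,J):P\to\mbb R\times\mfk g^*$
itself. A rigid body carrying three rotors, with symmetry group
$SO(3)\times SO(2)^3$, shows what goes wrong. \emph{On the phase space of
this system there is an open set of Hamiltonians for none of which
$(H,J)$ is equivariantly topologically stable}, because a ratio of
eigenvalue gaps is a topological invariant. This and three other
obstructions make up Theorem~\ref{th4}.

For compact $G$ the first two parts of Theorem~\ref{th1} are in
substance due to Sommerfeld, and the third is an analogue of the isotopy
theorem of Bierstone and Field, whose method we follow in
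Section~\ref{s2}. The plan of stratifying a versal unfolding is that of
Thom and Mather (see Gibson et al.\ [1976]). Looijenga [1974] carried it
out for families of functions, which is essentially the case of a free
torus action. Local normal forms at particular singularities were
obtained by Duistermaat [1984] for circle actions and by Montaldi [2014]
for $SO(3)$. The geometric fact behind our finiteness argument has an
algebraic counterpart in the stratification of the fibers of invariant
moment maps by Losev [2009].

The paper is arranged as follows. Section~\ref{s1} sets up
stratifications of the orbit space, and Section~\ref{s2} treats
$\mcl E(H)$. In Section~\ref{s3} a count of complex critical points
leads to a polynomial normal form (Theorem~\ref{th2}). In
Section~\ref{s4} we stratify the normal form, obtain Thom's condition
from Hamiltonian vector fields, and prove the main theorem.
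Section~\ref{s5} contains the counterexamples.

\section{Stratifications of the Orbit Space}\label{s1}

We identify invariant functions and subsets of $P$ with functions and
subsets of $X$. The \emph{weak} topology on $C^\infty_G(P)$ is the
Fr\'echet topology of convergence with all derivatives on compact sets.
The \emph{fine} topology has as basic neighborhoods of zero the sets
$\{\delta:\|\delta\|_{C^{k_i}(B_i)}<\epsilon_i\mbox{ for all }i\}$, where
the $B_i\subset P$ are compact and have locally finite images in $X$.
This is the form of the Whitney topology in which the number of
derivatives may grow at infinity. Density for it implies density for the
usual form, and all three topologies agree if $X$ is compact. Unless we
say `weak', we mean the fine topology.

Let $p\in P$, $S=G_p$ and $\mu=J(p)$, and let a superscript $S$ denote
fixed vectors. The differential of an invariant function lies in
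$\onm{ann}(\mfk g.p)^S$. Let $\alpha$ be in this space. If
$\alpha=dJ_\xi(p)$ for some $\xi$, then by averaging we can take
$\xi\in\mfk g^S$. This determines $\xi$ modulo $\mfk s^S$, which is
central in $\mfk g^S$. Hence
\[
\mfk k=(\mfk g_\mu\cap\mfk g_\xi)^S/\mfk s^S
\]
depends only on $\alpha$, and we call $((S),\dim\mfk k)$ the \emph{type}
of $\alpha$. If there is no such $\xi$ the type is $((S),*)$. The type of
$p$ for $H$ is that of $dH(p)$. For a free action of a compact connected
group, $\mfk k$ is the Lie algebra of the connected group $K$, and $(K)$
is constant along any path of constant type.

Types are preserved by equivariant diffeomorphisms which preserve $J$.
They are also unchanged by adding to $\alpha$ the differential of
$\phi\circ J$, where $\phi$ is an invariant function on $\mfk g^*$,
because this adds to $\xi$ the $G_\mu$-fixed vector $d\phi(\mu)$.

By Abels [1974], $P=G\times_{G_c}M$, where $G_c$ is a maximal compact
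subgroup and $M$ is a $G_c$-invariant submanifold. Thus $X=M/G_c$. The
following lemma adapts an argument of Kutzschebauch and Loose [2000].

\begin{lemma}
We may suppose that $P$, $M$, the action, $\omega$ and $J$ are real
analytic.
\end{lemma}

\begin{proof}
Give $M$ a compatible analytic structure for which $G_c$ acts
analytically (Illman [1995]). This makes $P$ an analytic $G$-manifold.
The pullback of $\omega$ to $G\times M$ is
$\omega_M-d\langle j,\vartheta\rangle$, where $\omega_M$ and $j$ are the
restrictions of $\omega$ and $J$, and $\vartheta=g^{-1}dg$. The analytic
de Rham theorem, Whitney approximation and averaging give an invariant
one-form $\beta$ on $M$, as small as we like in the Whitney $C^1$
topology, with $\omega_M+d\beta$ analytic.

Define a small equivariant map $\gamma:M\to\mfk g^*$ as follows. For
$\xi\in\mfk g_c$ put $\gamma_\xi=-\beta(\xi_M)$. Then $(j+\gamma)_\xi$ is
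analytic, since its differential is $i_{\xi_M}(\omega_M+d\beta)$. On an
invariant complement of $\mfk g_c$, make $j+\gamma$ analytic by
approximation and averaging. The form
$\beta-\langle\gamma,\vartheta\rangle$ descends to an invariant form
$\lambda$ on $P$, and $\omega+d\lambda$ is analytic. For small $\lambda$
the Moser vector field of $\omega+t\,d\lambda$ is defined, invariant and
complete. Transport the analytic structure and $M$ by its flow. Then
$\omega$ is analytic, and hence so is $J$.
\end{proof}

A \emph{chart} consists of a relatively compact open set
$\Omega\subset X$, whose preimage in $M$ is subanalytic, and analytic
invariant functions $x=(x_1,\dots,x_n)$ on $P$. We require that on some
neighborhood of $\bar\Omega$ the map $x$ is injective and every smooth
invariant function is a smooth function of $x$. Every compact subset of
$X$ has arbitrarily small chart neighborhoods. Indeed, one approximates a
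Mostow--Palais embedding of a relatively compact part of $M$ by an
analytic equivariant map, composes with a Hilbert basis, and applies the
theorem of Schwarz [1975]. Further analytic invariants can always be
added to a chart. We regard $\bar\Omega$ as a subset of $\mbb R^n$.

By the slice theorem, the sets of constant orbit type are submanifolds
of $\mbb R^n$, the manifolds $P_S=\{p:G_p=S\}$ submerse onto them, and
the $dx_j(p)$ span $\onm{ann}(\mfk g.p)^S$. Let $\theta_j$ be the
Hamiltonian vector field of $x_j$. It is equivariant, it preserves $J$,
and it projects to the restriction of a smooth vector field on
$\mbb R^n$, also denoted $\theta_j$. Over $\bar\Omega$ we have
\begin{equation}\label{span}
\onm{span}\{\theta_j(p)\}=(\ker dJ(p))^S,\qquad
\mcl E(H)=\{\theta_1H=\dots=\theta_nH=0\}.
\end{equation}

From now on `subanalytic' means globally subanalytic. Such sets are
closed under Boolean operations, closures and projections. Their
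singular loci are subanalytic and of smaller dimension (see Bierstone
and Milman [1988]). The set of points of a subanalytic manifold over
which another is not Whitney regular is subanalytic and nowhere dense
(Verdier [1976]). Strata need not be connected.

Let $U$ be an open subanalytic subset of a Euclidean space. Suppose that
$\Omega\times U$ is \emph{labelled}, that is, partitioned into finitely
many subanalytic sets, each of constant orbit type. Let $Z_k$ be a closed
subanalytic subset of dimension at most $k$, whose complement has
already been stratified. Call a point of $Z_k$ \emph{good} if, in some
neighborhood of it,
\begin{enumerate}
\item $Z_k$ is a smooth $k$-dimensional submanifold with constant label;
\item every existing stratum is Whitney regular over $Z_k$, both in
$\mbb R^n\times U$ and after taking preimages in $P\times U$.
\end{enumerate}
The good points, sorted by label, are new strata. The remaining points
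form a closed subanalytic set $Z_{k-1}$ of dimension less than $k$. (The
condition in $P\times U$ can be tested in $M\times U$, and it fails on
an invariant set.) We call the iteration of this step the \emph{standard
construction}. It is local, it commutes with products by Euclidean
spaces, and it is preserved by equivariant local diffeomorphisms which
induce diffeomorphisms in the charts and preserve the data.

A map $f$ which sends strata submersively into strata satisfies
\emph{Thom's condition} if, whenever points $a_i$ of a stratum $A'$ tend
to a point $a$ of a stratum $A$, every limit of the spaces
$\ker d(f|A')(a_i)$ contains $\ker d(f|A)(a)$. We use Thom's isotopy
lemmas in the following form (Mather [1973]; Gibson et al.\ [1976],
Chapter~II, where control data and vector fields are lifted through one
map at a time).

\medskip\noindent\textbf{Isotopy lemma.} \emph{Let
$A_0\to\dots\to A_l\to I$ be proper smooth maps, where the $A_j$ are
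locally closed Whitney stratified subsets of manifolds and $I$ is an open
interval. Suppose that all the maps send strata submersively into
strata, and that those between the $A_j$ satisfy Thom's condition. Then
the diagram is trivial over $I$, by compatible stratum preserving
homeomorphisms.}\medskip

Two elementary lemmas take us from compact sets to all of $X$. Consider
continuous maps $Y_0\times[0,1]\to\dots\to Y_l\times[0,1]$ preserving the
parameter $s\in[0,1]$, where $Y_0=X$. Suppose that the points of
$X\times[0,1]$ carry labels which determine the orbit type. A
\emph{trivialization} is a compatible system of homeomorphisms from the
constant family given by $s=0$ to this family, which preserves $s$ and
the labels and is the identity at $s=0$. Let $\rho\ge0$ be a continuous
function on $Y_l$, pulled back to all the spaces, and let
$R_0<0<R_1<R_2<\cdots$ tend to infinity.

\begin{lemma}\label{glue}
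Suppose that each block $R_{i-1}\le\rho\le R_i$ has a trivialization
preserving its two boundary levels. Suppose also that, at $s=0$, the
labelled diagram is a product with respect to $\rho$ near each level
$R_i$. Then the whole family has a trivialization, and the resulting
homeomorphisms of $X$ lift to equivariant homeomorphisms of $P$.
\end{lemma}

\begin{proof}
Let $\Phi^i_s$ trivialize the $i$th block. Then
$\alpha_s=(\Phi^{i+1}_s)^{-1}\Phi^i_s$ is an isotopy of automorphisms of
the $s=0$ diagram over the level $R_i$. Extend it over a thin collar in
block $i+1$ by $(z,t)\mapsto(\alpha_{(1-t)s}z,t)$, $0\le t\le1$, and by
the identity beyond. After precomposing $\Phi_s^{i+1}$ with this
extension, the trivializations agree on the common levels. The blocks
form a locally finite closed cover, so the trivializations glue.

Palais' covering homotopy theorem (Bredon [1972], Section~II.7) lifts an
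isotopy of $M/G_c$ which preserves orbit types to an equivariant isotopy
of $M$. This extends to $G\times_{G_c}M$.
\end{proof}

\begin{lemma}\label{dense}
Let $\{\bar\Omega_i\}$ be a locally finite family of compact subsets of
$X$. Let $\mcl U_i\subset C^\infty_G(P)$ be weakly open and weakly dense,
and suppose that membership of $H$ in $\mcl U_i$ depends only on
$H|\bar\Omega_i$. Then $\bigcap\mcl U_i$ is open and dense.
\end{lemma}

\begin{proof}
Choose cutoffs $\chi_i$, equal to $1$ near $\bar\Omega_i$, with locally
finite compact supports. Since $H+\delta\in\mcl U_i$ exactly when
$H+\chi_i\delta\in\mcl U_i$, the intersection is open. For density, add
successively terms $\chi_i\delta_i$ which move the Hamiltonian into
$\mcl U_i$. Take each so small that the result stays in the earlier
$\mcl U_j$ and in a prescribed basic neighborhood. The sum is locally
finite, and so lies in all these sets.
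\end{proof}

\section{Transversal Hamiltonians}\label{s2}

In a chart, label $(z,t)\in\Omega\times\mbb R^n$ by the type of
$\sum t_jdx_j$ at a point over $z$. The labels are subanalytic, since
there are finitely many orbit types and, on each $M\cap P_S$, the type is
given by rank conditions on matrices with analytic entries. Let $\mcl A$
be the stratification of $\Omega\times\mbb R^n$ given by the standard
construction.

A \emph{coefficient map} for $H$ is a smooth map
$t^H:\mbb R^n\to\mbb R^n$ such that $dH=\sum t^H_jdx_j$ over $\Omega$.
If $H=h\circ x$ there, we can take $t^H=\nabla h$. The pairs $(\delta,h)$
with $\delta=h\circ x$ on $\bar\Omega$ form a Fr\'echet space which maps
onto $C^\infty_G(P)$. By the open mapping theorem, a weakly small
$\delta$ therefore has a weakly small coefficient map.

\begin{lemma}\label{indep}
Let $A\in\mcl A$ be the stratum through $(z,t^H(z))$. Neither the number
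$\dim A-n$, nor the condition that the graph of $t^H$ be transverse to
$A$ at that point, depends on the coefficient map or the chart.
\end{lemma}

\begin{proof}
If $\tilde t^H$ is another coefficient map, then translation in $t$ by
$\tilde t^H-t^H$ preserves the labels. It therefore preserves $\mcl A$,
and it takes one graph to the other. To compare charts it suffices to
compare $x$ with $(x,x')$, where $x'=k(x)\in\mbb R^{n'}$. Embedding
$\mbb R^n$ as the graph of $k$ affects neither smoothness nor Whitney
regularity. The diffeomorphism
\[
(z,t,t')\mapsto\bigl(z,\,t+Dk(z)^Tt',\,t'\bigr)
\]
takes the labels of the larger chart to those of the smaller one, and so
takes its strata to the sets $A\times\mbb R^{n'}$. Use the coefficient
map $(t^H,0)$. In either chart, transversality then says that $t-t^H(z)$
is a submersion on $A$ at the given point.
\end{proof}

\begin{definition}
The Hamiltonian $H$ is \textbf{transversal} if the condition of
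Lemma~\ref{indep} holds at every point of $X$.
\end{definition}

\begin{theorem}\label{th1}
The transversal Hamiltonians form an open and dense subset of
$C^\infty_G(P)$. Let $H$ be one of them.
\begin{enumerate}
\item There is a Whitney stratification of $X$, with strata of constant
type, whose preimage is a Whitney stratification of $P$. In particular
$\mcl E(H)$ and $\mcl E(H)/G$ are Whitney stratified. Over a compact
subset of $X$, the normal slices belong to a finite list of topological
types which does not depend on $H$.
\item If $G$ is compact, then every relative equilibrium of $H|P_S$ is
transversal in the sense of Patrick and Roberts, for the free action of
$(N(S)/S)^\circ$. Consequently the relative equilibria of a given type
form in $X$, near each of their points, a manifold of dimension
$2\dim\mfk z-\dim\mfk k$, where $\mfk z$ is the center of $\mfk k$.
Within the orbit type, the transverse singularity of $\mcl E(H)/G$ is the
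variety of commuting pairs of $\mfk k/\mfk z$.
\item For every $H'$ near $H$ there is an equivariant homeomorphism
$\Phi$ of $P$ such that the type of $\Phi(p)$ for $H'$ is the type of $p$
for $H$. In particular $\Phi(\mcl E(H))=\mcl E(H')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Transversality to a Whitney stratification along a compact set is a
$C^1$-open condition. So transversality on a compact subset of $\Omega$
is weakly open. It is weakly dense by Sard's theorem, because
$H+\sum v_jx_j$ has the coefficient map $t^H+v$. Now apply
Lemma~\ref{dense}.

For part 1, pull $\mcl A$ and its preimage in $P\times\mbb R^n$ back by
the graph of $t^H$. The results are Whitney stratifications. Their strata
are specified by the type and by $\dim A-n$, so they agree in overlapping
charts. The graph carries a normal slice onto a normal slice of $\mcl A$.
The topological type of the latter depends only on the component of the
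stratum, and there are finitely many components.

For part 2, an invariant inner product gives
$\mfk g^S=\mfk s^S\oplus\mfk l$, where $\mfk l$ is the Lie algebra of
$L=(N(S)/S)^\circ$. The $\mfk l^*$-component of $J$ is an equivariant
momentum map on the symplectic manifold $P_S$, and $\mfk k$ is the
isotropy algebra in $\mfk l$ of the momentum-generator pair. The map
$\kappa(p,t)=\sum t_jdx_j(p)$ is a submersion from $P_S\times\mbb R^n$ to
the annihilator bundle of the $L$-orbits in $T^*P_S$. Let $\Sigma$ be the
Patrick--Roberts stratum through $dH(p)$ in this bundle. Near $dH(p)$ it
consists of the covectors of the same type. The manifold
$\kappa^{-1}(\Sigma)$ therefore contains, locally, the preimage of $A$ in
$P_S\times\mbb R^n$. The graph of $t^H$ is transverse to this preimage,
hence to $\kappa^{-1}(\Sigma)$. So $dH$ is transverse to $\Sigma$, which
is the required condition. The consequences stated are the main theorems
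of Patrick and Roberts [2000], applied to $P_S$.

For part 3, choose a smooth proper function $\rho\ge0$ on $X$, and
numbers $R_i\in(i,i+1)$ which are regular values of $\rho$ on all strata.
Put each block in a chart, and let $H_s=H+s(H'-H)$ for $-1<s<2$. If $H'$
is near $H$, then in each of these charts $H_s$ has a coefficient map
which is affine in $s$ and as $C^1$-close to $t^H$ as we wish. Its graph
is then transverse to $\mcl A$ along the block, and so are its
restrictions to the two boundary hypersurfaces. Pulling back, we obtain a
Whitney stratification of the product of the block with $(-1,2)$. It is
compatible with the boundary and with the types for $H_s$, and $s$ is a
submersion on its strata. The isotopy lemma with $l=0$, applied to $s$
and to $\rho$, gives the hypotheses of Lemma~\ref{glue}.
\end{proof}

\section{A Polynomial Normal Form}\label{s3}

In this section and the next $\mfk g$ is reductive, of rank $r$. Let
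$\sigma=(\sigma_1,\dots,\sigma_m)$ generate the $G$-invariant polynomials
on $\mfk g^*$, and put $y=\sigma\circ J$. The image of
$\mfk g^*_{\mbb C}$ under $\sigma$ has dimension $r$, and each fiber is a
finite union of coadjoint orbits (Kostant [1963]). Each real fiber is
therefore a finite union of real orbits, and these are semialgebraic.

Fix a chart whose coordinates include $y_1,\dots,y_m$. Let
$D_z\subset\mbb R^n$ be the span of the $\theta_j(z)$. Let $Q_d$ be the
space of real polynomials of degree at most $d$ on $\mbb R^n$. We regard
its elements as Hamiltonians.

\begin{lemma}\label{leaf}
Let $Y\subset\Omega$ be a submanifold of $\mbb R^n$ on which $y$, the
orbit type and $\dim\mfk g_{J(p)}$ are constant. Then $T_zY\subset D_z$
for all $z\in Y$.
\end{lemma}

\begin{proof}
Lift a curve in $Y$ to a curve in $P_S$, with velocity $v$ at $p$. Along
it $J$ lies in finitely many orbits of equal dimension. None of these
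meets the closure of another, so $J$ stays in one orbit. Since $v$ is
fixed by $S$,
\begin{equation}\label{lin}
dJ(p)v\in(\mfk g.\mu)^S=\mfk g^S.\mu,\qquad\mbox{so that}\qquad
v\in\mfk g^S.p+(\ker dJ(p))^S.
\end{equation}
Now use (\ref{span}).
\end{proof}

Write $I_q$ for the ideal generated by $\theta_1q,\dots,\theta_nq$.

\begin{proposition}\label{finite}
Let $d\ge2r+3$. Almost every $q\in Q_d$ has the following properties.
\begin{enumerate}
\item[(a)] For every $z\in\bar\Omega$, the ideal $I_q+(y-y(z))$ in the
ring of smooth germs on $X$ at $z$ contains a power of the maximal ideal.
\item[(b)] No fiber of $(q,y)$ in $\bar\Omega$ contains more than $r+1$
relative equilibria.
\end{enumerate}
\end{proposition}

\begin{proof}
We first complexify. Take an analytic slice at a point $p$ over
$\bar\Omega$, parametrized by a ball in the normal representation $N$ of
$S=G_p$. Along the slice $TP$ is identified with $\mfk q\oplus N$, where
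$\mfk q$ is an invariant complement to $\mfk s$. Then $\omega$, $J$, $x$,
their differentials and the infinitesimal action become $S$-equivariant
analytic maps on the ball. Let $\pi$ be the quotient map
$N_{\mbb C}\to N_{\mbb C}/\!/S_{\mbb C}$, given by homogeneous basic
invariants.

An invariant analytic germ is a convergent series in the basic invariants
(Luna [1976]). Applying this on the product of $N$ with the dual of the
target shows that an equivariant analytic germ is a combination of
polynomial equivariants with such series as coefficients. All our maps
therefore extend holomorphically and $S_{\mbb C}$-equivariantly to
$\pi^{-1}(\mcl Z)$, where $\mcl Z$ is the part of the quotient in a small
polydisc. The set $\pi^{-1}(\mcl Z)$ is star-shaped, so the identities
among these maps persist. After shrinking $\mcl Z$, the form $\omega$ is
nondegenerate, because its determinant is invariant. Also $x$ embeds
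$\mcl Z$ in $\mbb C^n$: the basic invariants are smooth functions of $x$,
so the $x_j-x_j(p)$ generate the maximal ideal at $\pi(0)$. The functions
$\theta_jx_k$ are holomorphic on $\mcl Z$, and they define complex spaces
$D_z$ for $z\in\mcl Z$.

We claim that \emph{if $y$ is constant on a complex submanifold
$Y\subset\mcl Z$, then $T_zY\subset D_z$ for a dense set of $z\in Y$.}
We use the following facts from Luna [1973]. The quotient has a finite
stratification by the isotropy groups $S'$ of closed orbits, and these
groups are reductive. The points $w$ with closed orbit and isotropy
group $S'$ submerse onto the corresponding stratum. At such a point the
differentials of the invariants span the $S'$-fixed conormal vectors to
the orbit.

Any open subset of $Y$ can thus be shrunk so that it lifts
holomorphically to points $w$ with a fixed $S'$. Shrinking again, $J$
maps the lift into a single complex coadjoint orbit. The last of Luna's
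facts gives the first equality of (\ref{span}) at $w$. Since $S'$ is
reductive, (\ref{lin}) also holds with $S'$ in place of $S$. This proves
the claim.

Cover $\bar\Omega$ by finitely many sets $\mcl Z$, and partition each
into locally closed analytic pieces according to $\dim D_z$. By the
claim, on a piece where $\dim D_z=e$ the fibers of $y$ have dimension at
most $e$. Choose $r+2$ pieces, repetitions being allowed, with values
$e_0,\dots,e_{r+1}$. Consider the tuples $(z_0,\dots,z_{r+1})$ of
distinct points of $\mbb C^n$, one in each piece, with a common value of
$y$. They form an analytic space of dimension at most $r+\sum e_i$.
Polynomials of degree at most $2r+3$ realize arbitrary $1$-jets at $r+2$
points. So for each tuple the equations
\begin{equation}\label{inc}
dq(z_i)|D_{z_i}=0\quad(0\le i\le r+1),\qquad q(z_0)=\dots=q(z_{r+1})
\end{equation}
impose $r+1+\sum e_i$ independent linear conditions on
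$q\in Q_d\otimes\mbb C$. The space of all solutions
$(z_0,\dots,z_{r+1},q)$ therefore has dimension less than $\dim Q_d$. Its
projection lies in a countable union of complex submanifolds of positive
codimension, and so meets the real space $Q_d$ in a null set.

Let $q$ be a real polynomial for which (\ref{inc}) has no solution. Then
(b) holds. Suppose that the set
$\{\theta_1q=\dots=\theta_nq=0,\ y=y(z)\}\subset\mcl Z$ had positive
dimension at $z$. It would contain a connected smooth complex curve, and
by the claim $q$ would be constant on this curve. Any $r+2$ of its points
would then solve (\ref{inc}). So the germ of this set at $z$ is contained
in $\{z\}$. By the analytic Nullstellensatz, all monomials of some fixed
degree in the $x_k-x_k(z)$ are holomorphic combinations of the
$\theta_jq$ and the components of $y-y(z)$. Restricting to real points
and taking real parts gives~(a).
\end{proof}

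\begin{proposition}\label{prep}
Let the polynomial $q_0$ satisfy (a). There are $d\ge2r+3$ and an open
ball $U$ about $q_0$ in $Q=Q_d$ with the following properties.
\begin{enumerate}
\item For $q\in U$, each level of $y$ in $\bar\Omega$ contains at most
$\dim Q$ relative equilibria of $q$.
\item For every $\delta\in C^\infty_G(P)$ there are a smooth map
$c:\mbb R^m\times Q\to Q$ and smooth functions $a_{jk}$ on
$\mbb R^n\times Q$ such that, on $\bar\Omega\times U$,
\begin{equation}\label{rep}
\delta(z)=c(y(z),q)(z)+\sum_{j,k}a_{jk}(z,q)\,\theta_jq(z)\,\theta_kq(z).
\end{equation}
If $\delta$ is sufficiently weakly small, the pair $(c,a)$ can be taken
in any prescribed weak neighborhood of zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_b=\bar\Omega\cap y^{-1}(b)$. Take the ring of germs along $F_b$ of
restrictions to $\bar\Omega$ of smooth functions, and let $\mcl R(b,q)$
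be its quotient by $I_q^2+(y-b)$. Say that $(b,q)$ is \emph{$d$-spanned}
if $Q_d$ maps onto $\mcl R(b,q)$. In that case $I_q$ has at most
$\dim Q_d$ zeros on $F_b$, because evaluations at these zeros are
independent functionals on $\mcl R(b,q)$. By (a), each $\mcl R(b,q_0)$ is
a finite sum of finite dimensional local algebras, and so $(b,q_0)$ is
$d$-spanned for some $d$ depending on $b$.

Suppose that $(b_1,q_1)$ is $d$-spanned, and let $q$ range over any
finite dimensional space of polynomials containing $q_1$. We use the
Malgrange preparation theorem for germs at a finite set (Mather [1968]).
It says that a finite module over the source ring of a map germ is
generated over the target ring by any finite set which spans it modulo
the maximal ideal of the target. Apply it to $(z,q)\mapsto(y(z),q)$ at
the zeros of $I_{q_1}$ on $F_{b_1}$, and to the module of smooth germs in
$(z,q)$, $z\in\bar\Omega$, modulo $I_q^2$. We obtain (\ref{rep}) near
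these zeros, with $c$ taking values in $Q_d$. At the other points of
$F_{b_1}$ the ideal $I_q^2$ is the unit ideal, so (\ref{rep}) can be
solved there with the same $c$. Patching the $a_{jk}$ gives (\ref{rep})
near $F_{b_1}\times\{q_1\}$. By compactness it holds whenever
$(y(z),q)$ is near $(b_1,q_1)$.

Apply this to the finitely many monomials of degree $d+1$. For $(b,q)$
near $(b_1,q_1)$, the image of $Q_d$ in $\mcl R(b,q)$ is then closed
under multiplication by each $x_k$. So it contains all polynomials, and
each $x_k$ satisfies a nontrivial polynomial equation $p_k(x_k)=0$ in
$\mcl R(b,q)$. Successive division of a smooth function by the $p_k(x_k)$
leaves a polynomial remainder. Hence $(b,q)$ is $d$-spanned, and being
$d$-spanned is an open condition.

Since $y(\bar\Omega)$ is compact, one $d$ serves for all $(b,q_0)$.
Enlarge it so that $d\ge2r+3$ and $q_0\in Q_d$. By compactness again, it
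serves for all $(b,q)$ with $q$ in a closed ball $\bar U\subset Q_d$.
This gives part 1, and a partition of unity in $(b,q)$ gives (\ref{rep})
on $\bar\Omega\times U$. Finally, the triples $(\delta,c,a)$ satisfying
(\ref{rep}) form a Fr\'echet space which maps onto $C^\infty_G(P)$. The
last assertion is the open mapping theorem.
\end{proof}

We say that $(c,a)$ \emph{represents} $\delta$. For a smooth map $u$ from
a subset of $\mbb R^m$ to $U$, put
\[
H^u(z)=u(y(z))(z).
\]
This is a polynomial whose coefficients are Casimirs. Its differential at
$z$ differs from that of the polynomial $u(y(z))$ by the differential of
a Casimir. So $z$ has the same type for both.

\begin{theorem}\label{th2}
Let $U$ be as in Proposition~\ref{prep} and let $q_1\in U$. Let
$C\subset\Omega'\Subset\Omega$, with $C$ compact and $\Omega'$ open, and
let $V$ be a closed ball whose interior contains $y(\bar\Omega)$. There
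is a weakly open neighborhood $\mcl W$ of zero in the space of pairs
$(c,a)$ with the following property. If $H-q_1$ is represented by a pair
in $\mcl W$, then there are a smooth map $u:V\to U$ and an equivariant
diffeomorphism $\varphi$ of $P$ such that
\[
J\circ\varphi=J,\qquad\varphi(\Omega')\supset C,\qquad
H\circ\varphi=H^u\ \mbox{ on }\Omega'.
\]
The map $u$ depends $C^1$-continuously on $c$, and equals $q_1$ when
$c=0$. If $(H,c,a)$ depends affinely on a parameter, then $u$ and
$\varphi$ depend smoothly on it.
\end{theorem}

\begin{proof}
For small $c$, the contraction mapping theorem solves $u=q_1+c(b,u)$ for
$u=u(b)$, with the stated dependence on $c$. Substitute $q=u(y(z))$ in
(\ref{rep}). Since $\theta_jy=0$, we obtain on $\Omega$
\[
H=H^u+R,\qquad R=\sum a_{jk}g_jg_k,\qquad g_j=\theta_jH^u.
\]
We remove $R$ by the homotopy form of an argument of Tougeron [1972]. Put
$H_t=H^u+tR$. Then $\theta_iH_t=g_i+t\sum_jB_{ij}g_j$, where
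\[
B_{ij}=\sum_k\bigl((\theta_ia_{jk})g_k+(a_{jk}+a_{kj})\theta_ig_k\bigr).
\]
For small $a$ the matrix $1+tB$ is invertible for $0\le t\le1$. Define
\[
w_t=-\sum_{i,j,k}a_{jk}\,g_k\,\bigl((1+tB)^{-1}\bigr)_{ji}\,\theta_i .
\]
Then $w_tH_t=-R$, and the coefficients of $w_t$ are invariant and
uniformly small. Multiply $w_t$ by a fixed invariant cutoff, supported in
$\Omega$ and equal to $1$ near $\bar\Omega'$. The resulting flow
$\varphi_t$ is complete and equivariant, and it preserves $J$. If
$\mcl W$ is small, the flow keeps $\Omega'$ in the region where the cutoff
is $1$, and $\varphi_1(\Omega')\supset C$. Hence $H_t\circ\varphi_t$ is
independent of $t$ on $\Omega'$, and we take $\varphi=\varphi_1$.
\end{proof}

\section{Stability of the Energy-Casimir Map}\label{s4}

With $U$ as in Proposition~\ref{prep}, consider the diagram
\begin{equation}\label{diag}
\Omega\times U\stackrel{f}{\longrightarrow}\mbb R\times\mbb R^m\times U
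\stackrel{f'}{\longrightarrow}\mbb R^m\times U,
\end{equation}
where $f(z,q)=(q(z),y(z),q)$ and $f'(e,b,q)=(b,q)$. We refer to the three
spaces as the source, the middle and the base. Let $\Delta$ be the set of
values $(q(z),y(z),q)$ for which $z\in\bar\Omega$ is a relative
equilibrium of $q\in U$. It is bounded, subanalytic and closed in the
middle space, and $f'|\Delta$ has finite fibers. On the source define the
smooth vector fields
\[
\eta_{jk}=(\theta_jq)\,\theta_k-(\theta_kq)\,\theta_j .
\]

\begin{proposition}\label{thom}
The three spaces in (\ref{diag}) have finite Whitney stratifications such
that $f$ and $f'$ send strata submersively into strata, $\Delta$ is a
union of strata, and the following hold.
\begin{enumerate}
\item On each source stratum $A$ the type of $z$ for $q$ is constant, and
$\ker d(f|A)$ is spanned by the $\eta_{jk}$.
\item On a middle stratum, the kernel of $df'$ is zero if the stratum
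lies in $\Delta$, and is spanned by $\partial/\partial e$ otherwise.
\end{enumerate}
Consequently $f$ and $f'$ satisfy Thom's condition.
\end{proposition}

\begin{proof}
Label $(z,q)$ by its type, by $\dim\mfk g_{J(p)}$, and by whether
$f(z,q)\in\Delta$. We use descending induction on $k$. Suppose that
everything has been stratified over the complement of a closed
subanalytic subset $Y_k$ of the base, with $\dim Y_k\le k$. Apply the
standard construction to $(f'f)^{-1}(Y_k)$. Let $Y_{k-1}$ be the closure
of the union of the following sets:
\begin{enumerate}
\item[(i)] the points where $Y_k$ is not a $k$-manifold over which the
existing base strata are Whitney regular;
\item[(ii)] the images of the points where $\Delta\cap(\mbb R\times Y_k)$
is not a $k$-manifold, immersed by $f'$, over which the existing middle
strata are Whitney regular;
\item[(iii)] the images of the points where the restriction of $f'f$ to a
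new source stratum has rank less than $k$.
\end{enumerate}
Each of these has dimension less than $k$. For (ii) this uses the
finiteness of the fibers of $f'|\Delta$. Put $B=Y_k\setminus Y_{k-1}$.
Take as new strata $B$, the sets $\Delta\cap(\mbb R\times B)$ and
$(\mbb R\times B)\setminus\Delta$, and the parts over $B$ of the new
source strata. Away from the closed set $\Delta$ the middle strata are
locally products of base strata with $\mbb R$, and
$\Delta\cap(\mbb R\times B)$ is a submanifold of $\mbb R\times B$. So all
three stratifications are Whitney regular. The map
$\Delta\cap(\mbb R\times B)\to B$ is a local diffeomorphism. This proves
part 2, and shows that $f$ is submersive on the strata in
$f^{-1}(\Delta)$.

The local flows of the $\eta_{jk}$ on $P\times U$ are equivariant,
preserve $J$ and $f$, and fix every relative equilibrium. So they
preserve the labels and the sets $(f'f)^{-1}(Y_k)$. By induction, and by
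the invariance of the standard construction, they preserve every source
stratum. On the open complement of $f^{-1}(\Delta)$ the same argument
applies to the flows of the $\theta_j$, which preserve the labels there
and preserve $f'f$. At each point of this complement some $\theta_jq$ is
nonzero. Hence $f$ maps the strata there submersively into the sets
$(\mbb R\times B)\setminus\Delta$.

We have shown that the $\eta_{jk}$ lie in $\ker d(f|A)$. If $A$ consists
of relative equilibria, then the fibers of the submersion $f|A$ are
finite, and the kernel is zero. Otherwise Lemma~\ref{leaf}, applied to a
fiber, shows that a vector of the kernel has the form
$v=\sum\lambda_k\theta_k$ with $vq=0$. Choose $j$ with $\theta_jq\neq0$.
Then $v=(\theta_jq)^{-1}\sum_k\lambda_k\eta_{jk}$, which proves part 1.
Thom's condition holds for $f$ because the $\eta_{jk}$ are continuous,
and for $f'$ because $\Delta$ is closed.
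\end{proof}

\begin{theorem}\label{th3}
Let $G$ have finitely many components and a reductive Lie algebra of rank
$r$, and let it act properly on $P$ with an equivariant momentum map.
There is an open and dense set $\mcl H\subset C^\infty_G(P)$ of
transversal Hamiltonians such that, for $H\in\mcl H$, the following hold.
\begin{enumerate}
\item On every level set of $y$ in $X$ the relative equilibria are
isolated.
\item Suppose that $(H,y):X\to\mbb R^{1+m}$ is proper. Then each of its
fibers contains at most $r+1$ relative equilibria. For every $H'$ near
$H$ there are an equivariant homeomorphism $\Phi$ of $P$ and a
homeomorphism $\Psi$ of $\mbb R^{1+m}$ such that
\[
(H',y)\circ\Phi=\Psi\circ(H,y),
\]
and $\Phi$ carries the types for $H$ to the types for $H'$. In particular
$\Phi(\mcl E(H))=\mcl E(H')$.
\item If $y:X\to\mbb R^m$ is proper, then $\Psi$ can be chosen to cover a
homeomorphism of $\mbb R^m$, so that $\Phi$ also permutes the levels of
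$y$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Good Hamiltonians over a compact set.} Fix $C$, $\Omega'$, $\Omega$
and $V$ as in Theorem~\ref{th2}. Let $q_0$ satisfy (a), choose $U$, and
stratify (\ref{diag}). The set of $q\in U$ violating (b) is subanalytic
and null, so its closure $N_0$ is null. By Sard's theorem, almost every
$q_1\in U$ lies outside $N_0$ and is a regular value of the projection to
$U$ of each base stratum. For such a $q_1$, shrink $\mcl W$ so that $u$
always avoids $N_0$ and has graph transverse to the base strata over $V$.

Let $\mcl U(C)$ consist of those $H$ for which, with some such choices,
$H-q_1$ is represented by a pair in $\mcl W$. Membership depends only on
$H|\bar\Omega$. The set is weakly open by Proposition~\ref{prep}. It is
weakly dense because any smooth function of $x$ can be approximated by a
polynomial $q_0$ satisfying (a), by Proposition~\ref{finite}, and then by
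a $q_1$.

\emph{The set $\mcl H$.} Put $\rho(e,b)=|b|$ if $y$ is proper, and
$\rho(e,b)=|(e,b)|$ otherwise. Let $H_*$ be any invariant Hamiltonian. If
$(H_*,y)$ is proper, put
\[
C_i=\{z\in X:|\rho(H_*(z),y(z))-i|\le3\},\qquad i\ge1.
\]
If not, let $\{C_i\}$ be any locally finite cover of $X$ by compact sets.
Choose locally finite chart neighborhoods $\Omega_i$ of the $C_i$, and
balls $V_i$ which also contain $\{|b|\le i+2\}$. Let $\mcl H$ be the
union over all $H_*$ of the sets of transversal $H\in\bigcap\mcl U(C_i)$
with $|H-H_*|<1$ everywhere. By Lemma~\ref{dense} and Theorem~\ref{th1}
it is open and dense.

Let $H\in\mcl H$. Its relative equilibria in $C_i\cap y^{-1}(b)$ are
images under $\varphi$ of relative equilibria of the single polynomial
$u(b)$, with the same energies. Part 1 follows from
Proposition~\ref{prep}. If $(H,y)$ is proper then so is $(H_*,y)$, and
each fiber of $(H,y)$ lies in one $C_i$. Since $u(b)$ satisfies (b), the
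bound $r+1$ follows.

\emph{Triviality over a block.} Assume from now on that $(H,y)$ is
proper. Let $H_s=H+s\delta$ for $-1<s<2$, where $\delta=H'-H$. We shall
impose one weak smallness condition on $\delta$ for each $i$. After
multiplying $\delta$ by a cutoff, as in Lemma~\ref{dense}, this condition
involves only a neighborhood of $\bar\Omega_i$. Together with the
requirement $|H_s-H_*|<1$, these conditions therefore hold on a fine
neighborhood of zero.

Fix for each $i$ the data showing that $H\in\mcl U(C_i)$, including the
pair $(c,a)$. Represent $\delta$ by a small pair $(c',a')$, and apply
Theorem~\ref{th2} to $(c,a)+s(c',a')$. We obtain smooth families $u_s$
and $\varphi_s$ with $H_s\circ\varphi_s=H^{u_s}$ on $\Omega_i'$. Here
$u_0$ does not depend on $\delta$, and $u_s$ is as $C^1$-close to $u_0$
as we wish. The equation $q=u_s(b)$ is transverse to the base strata for
each fixed $s$. It is then transverse to all the strata in (\ref{diag}),
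since these submerse into base strata. Pulling back gives Whitney
stratifications of the family of diagrams
\begin{equation}\label{fam}
(z,s)\longmapsto(H^{u_s}(z),y(z),s),\qquad(e,b,s)\longmapsto(b,s).
\end{equation}
Both maps send strata submersively into strata, and $s$ is a submersion
on each stratum. The fibers of the maps on strata are unchanged by the
pullback. Their kernels are thus still those of Proposition~\ref{thom},
evaluated at $q=u_s(b)$, and Thom's condition holds. The type of
$\varphi_s(z)$ for $H_s$ is that of $z$ for the polynomial $u_s(y(z))$,
so it is constant on each source stratum.

If $y$ is not proper we keep only the first map in (\ref{fam}). If $y$ is
proper we keep both, and we make the second proper by replacing the
$e$-axis with the circle $\mbb R\cup\{\infty\}$ and adding the strata
$\{\infty\}\times B$. Since $\Delta$ is bounded, this preserves the
Whitney and Thom conditions. In either case $\rho$ is the Euclidean norm
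on the last space of the diagram.

Choose $R_i\in(i,i+1)$ to be a regular value of $\rho$ on all the $s=0$
strata of the last space, for both the $i$th and the $(i+1)$st model.
This choice does not depend on $\delta$. Spheres are compact, so for
small $\delta$ they remain transverse to the strata for every $s$. We can
therefore cut the $i$th model along them, and obtain a stratified diagram
over the block $R_{i-1}\le\rho\le R_i$. Cutting does not change the
kernels. The block for $H_s$ in $X$ lies in
$C_i\subset\varphi_s(\Omega'_i)$, so $\varphi_s$ identifies it with the
source block of the model. In particular all the maps are proper.

\emph{Conclusion.} The isotopy lemma, applied to $s$, trivializes the
model over each block. Composing with $\varphi_s$ trivializes the family
$(H_s,y)$ over that block, preserving types. The isotopy lemma, applied
to $\rho$ at $s=0$, gives a product structure near each level $R_i$.
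Lemma~\ref{glue} now yields $\Phi$ and $\Psi$. When both maps in
(\ref{fam}) are kept, it also yields the homeomorphism of $\mbb R^m$
required in part 3.
\end{proof}

\begin{corollary}
Let $G$ be compact, and suppose that all the reduced spaces have
dimension at most two. If $H\in\mcl H$ and $(H,y)$ is proper, then for
$H'$ near $H$ some homeomorphism of $X$ takes the trajectories of $H$ onto
those of $H'$.
\end{corollary}

\begin{proof}
The nonconstant trajectories are the components of the sets of constant
orbit type in the fibers of $(H,y)$, after the relative equilibria have
been removed.
\end{proof}

\section{Obstructions to Stronger Stability}\label{s5}

The last theorem shows that the homeomorphisms cannot be made smooth,
that $y$ cannot be replaced by $J$, and that neither reductivity nor
properness can be dropped from Theorem~\ref{th3}. The first part is a
Hamiltonian instance of a phenomenon noted by Field [1977], and its proof
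uses the blowing-up argument of Field and Richardson [1992]. The fourth
is the familiar obstruction for nonproper functions.

\begin{theorem}\label{th4}
For each of the following statements there are an action and a nonempty
open set of Hamiltonians $H$, such that every neighborhood of each $H$
contains an $H'$ for which the statement holds.
\begin{enumerate}
\item $G$ is compact, and no diffeomorphism of $P$ takes $\mcl E(H)$ onto
$\mcl E(H')$.
\item $G=SO(3)\times SO(2)^3$ acts freely, $J$ is proper, and no
equivariant homeomorphism of $P$ takes the fibers of $(H,J)$ onto those
of $(H',J)$.
\item $G$ is nilpotent and acts freely, $H$ is proper on $X$, and no
homeomorphism of $X$ takes the fibers of $(H,y)$ onto those of $(H',y)$.
Here $y$ is again defined by generators of the invariant polynomials.
\item $G$ is trivial, and there are no $\Phi$ and $\Psi$ as in
Theorem~\ref{th3}.
\end{enumerate}
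\end{theorem}

\begin{proof}
In each case the open set is a small neighborhood of a Hamiltonian $H_*$.

\emph{Part 1.} Let $\Gamma\subset O(4)$ be generated by the sign changes
and the dihedral permutations of the coordinates $v_1,\dots,v_4$. Let
$\Gamma\times SO(2)$ act on $T^*\mbb R^4\times T^*SO(2)$, with momentum
$\lambda$, and put
\[
H_*=\tfrac12|p_v|^2+\tfrac12\lambda|v|^2+\tfrac14\sum v_i^4 .
\]
The relative equilibria are the critical points in $(v,p_v)$. For $H_*$
these are nondegenerate except where $v=p_v=0$ and $\lambda=0$. For $H$
near $H_*$, eliminating $p_v$ leaves a $\Gamma$-invariant function
\[
W_0(\lambda)+\tfrac12\ell(\lambda)|v|^2+W_4(v,\lambda)+O(|v|^6).
\]
Here $\ell$ has a simple zero $\lambda_0$, and
\[
W_4(v,\lambda_0)=\tfrac a4\sum v_i^4+\tfrac b2\sum v_i^2v_{i+1}^2
+\tfrac c2(v_1^2v_3^2+v_2^2v_4^2),
\]
with $(a,b,c)$ near $(1,0,0)$. On the unit sphere this is a Morse
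function, whose critical points span $40$ lines. Substitute
$v=\epsilon n$ and $\ell=\epsilon^2\kappa$, with $|n|=1$. The critical
point equation becomes $\kappa n+\nabla W_4(n,\lambda_0)=O(\epsilon^2)$.
By the implicit function theorem, the solutions near $(0,\lambda_0)$ are
the $\lambda$-axis and $40$ smooth curves tangent to those lines. This
holds on a neighborhood which is uniform in $H$. So $\mcl E(H)$ has
exactly one singular circle. Modulo the tangent to that circle, its
tangent cone there consists of $41$ lines.

Among these are the lines through $e_1,e_2,e_3,e_1+e_2,e_2+e_3$ and
$(1,t,1,0)$, where $t^2=(a+c-2b)/(a-b)$. A linear map which fixes the
first five lines is scalar on their span. Hence $t$ is a linear invariant
of the ordered six lines. A diffeomorphism induces a linear equivalence of
tangent cones, so for fixed $H$ only finitely many values of $t$ occur
among the $H'$ with diffeomorphic $\mcl E(H')$. But a small compactly
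supported perturbation varies $c$, and hence $t$, through an interval.

\emph{Part 2.} Let $P=T^*G=G\times\mbb R^3\times\mbb R^3$, with
coordinates $(\nu,\lambda)$ on $X$. Then $J=(g\nu,\lambda)$, where $g$ is
the $SO(3)$ coordinate. Put
\[
H_*=\tfrac12(\nu_1^2+2\nu_2^2+4\nu_3^2)+\lambda\cdot\nu .
\]
For $H$ near $H_*$ the map $\lambda\mapsto\partial_\nu H(0,\lambda)$ has
a unique zero $\lambda_0$. Put $A=\partial^2_\nu H(0,\lambda_0)$. We show
that the ratio of the smaller to the larger gap between consecutive
eigenvalues of $A$ is an invariant. This suffices, since small
perturbations change it.

Suppose that $\Phi$ exists, and write
$(\nu,\lambda)\mapsto(\nu',\lambda')$ for the induced map of $X$. It takes
the fibers of $(H,|\nu|,\lambda)$ onto those of $(H',|\nu|,\lambda)$. The
stabilizer of a fiber of $(H,J)$ is the stabilizer of its momentum, and
$\Phi$ preserves it. So $\nu'=0$ exactly when $\nu=0$, and
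\[
\nu'/|\nu'|=O(\nu,\lambda)\,\nu/|\nu| .
\]
Here $O$ is, up to a constant sign, the inverse of the $SO(3)$ coordinate
of $\Phi(1,\nu,\lambda)$. In particular it is continuous at $\nu=0$. Put
$O_0=O(0,\lambda_0)$.

Fix $e$ strictly between the two smallest eigenvalues of $A$. As
$\epsilon\to0$ the curves
$\{n\in S^2:H(\epsilon n,\lambda_0)=H(0,\lambda_0)+\epsilon^2e/2\}$ tend
to $\gamma=\{n\in S^2:n\cdot An=e\}$. The corresponding fibers are mapped
to fibers with $|\nu'|=\epsilon'\to0$ and $\lambda'\to\lambda_1$, say.
Along a subsequence,
\[
\frac{H'(\epsilon'n,\lambda')-H'(0,\lambda')}
{\epsilon'\sqrt{|\partial_\nu H'(0,\lambda')|^2+\epsilon'^2}}
\longrightarrow w\cdot n+\tfrac t2\,n\cdot A'n
\]
uniformly on $S^2$, where $A'=\partial_\nu^2H'(0,\lambda_1)$ and
$|w|^2+t^2=1$. The limit function is constant on $O_0\gamma$. This curve
is antipodally symmetric and spans $\mbb R^3$, so $w=0$ and $t=1$. Thus
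$\lambda_1$ is the zero of $\partial_\nu H'(0,\cdot)$. Moreover some
quadratic form $A'-e'$ vanishes on the null cone of the nondegenerate
indefinite form $O_0(A-e)O_0^T$, and so is a multiple of it. The multiple
is nonzero because $A'$ is not scalar. Hence the two ratios agree.

\emph{Part 3.} Let $\mfk g=\mbb R^3\oplus\mbb R^3$, with bracket
$[(a,b),(a',b')]=(0,a\times a')$. Let $G$ be simply connected and
$P=T^*G$. Then $X=\mfk g^*$ has coordinates $(w,\zeta)$, and the invariant
polynomials are generated by $y=(\zeta,\zeta\cdot w)$. Put
$H_*=|w|^2+|\zeta|^2$. Nearby Hamiltonians are proper and strictly convex.
Apart from single points, the fibers of $(H,y)$ are plane curves when
$\zeta\ne0$ and strictly convex surfaces when $\zeta=0$.

A homeomorphism matching the fibers therefore preserves $\{\zeta=0\}$,
and takes each level surface $\Sigma$ of $H(\cdot,0)$ onto a level surface
$\Sigma'$ of $H'(\cdot,0)$. A transverse plane section of $\Sigma$, with
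normal $n$, is a limit of fibers with $\zeta=\epsilon n$. Its image is a
limit of plane curves, and so is planar. The same applies to the inverse
map.

Two chords of $\Sigma$ cross exactly when their endpoints are coplanar
and separate each other on the plane section, so crossing is preserved.
Three pairwise crossing chords which are not coplanar are concurrent. It
follows that the chords through an interior point go to the chords through
an interior point. The map $\Sigma\to\Sigma'$ thus induces a homeomorphism
of the interiors which takes chords to chords. Such a homeomorphism is
projective, by the local fundamental theorem of projective geometry
(Shiffman [1995]).

So every level surface of $H'(\cdot,0)$ is a projective image of a level
surface of $H(\cdot,0)$. These images depend smoothly on $16$ parameters.
On the other hand, by choosing $H'$ near $H$, we can make the surface
$H'(\cdot,0)=1$ cross $17$ fixed rays from the origin transversely, at
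distances which fill an open subset of $\mbb R^{17}$. By Sard's theorem,
almost none of these choices is attained by such a projective image.

\emph{Part 4.} On $\mbb R^2$ take $H_*$ with a sequence of nondegenerate
critical points which tends to infinity and whose values are dense in
$\mbb R$. Nearby Hamiltonians $H$ have the same property. An arbitrarily
small change of $H$ near one of these points makes two critical values
equal. Another arbitrarily small change makes $H$ a Morse function with
distinct critical values. The two results cannot both be equivalent
to~$H$.
\end{proof}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Abels, H. [1974]. Parallelizability of proper actions, global $K$-slices
and maximal compact subgroups. \emph{Math. Ann.} 212, 1--19.

Bierstone, E. [1977]. General position of equivariant maps.
\emph{Trans. Amer. Math. Soc.} 234, 447--466.

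Bierstone, E. and P. D. Milman [1988]. Semianalytic and subanalytic sets.
\emph{Publ. Math. IH\'ES} 67, 5--42.

Bredon, G. E. [1972]. \emph{Introduction to Compact Transformation
Groups}. Academic Press.

Duistermaat, J. J. [1984]. Bifurcations of periodic solutions near
equilibrium points of Hamiltonian systems. In Lecture Notes in Math.
1057. Springer.

Field, M. J. [1977]. Transversality in $G$-manifolds.
\emph{Trans. Amer. Math. Soc.} 231, 429--450.

Field, M. J. and R. W. Richardson [1992]. Symmetry-breaking and branching
patterns in equivariant bifurcation theory, I. \emph{Arch. Rational Mech.
Anal.} 118, 297--348.

Gibson, C. G., K. Wirthm\"uller, A. A. du Plessis and E. J. N. Looijenga
[1976]. \emph{Topological Stability of Smooth Mappings}. Lecture Notes in
Math. 552. Springer.

Illman, S. [1995]. Every proper smooth action of a Lie group is
equivalent to a real analytic action. In Ann. of Math. Stud. 138.
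Princeton University Press.

Kostant, B. [1963]. Lie group representations on polynomial rings.
\emph{Amer. J. Math.} 85, 327--404.

Kutzschebauch, F. and F. Loose [2000]. Real analytic structures on a
symplectic manifold. \emph{Proc. Amer. Math. Soc.} 128, 3009--3016.

Looijenga, E. J. N. [1974]. \emph{Structural Stability of Smooth Families
of $C^\infty$-Functions}. Thesis, Universiteit van Amsterdam.

Losev, I. V. [2009]. On fibers of algebraic invariant moment maps.
\emph{Transform. Groups} 14. arXiv:math/0703296.

Luna, D. [1973]. Slices \'etales. \emph{M\'em. Soc. Math. France} 33,
81--105.

Luna, D. [1976]. Fonctions diff\'erentiables invariantes sous
l'op\'eration d'un groupe r\'eductif. \emph{Ann. Inst. Fourier} 26,
33--49.

Mather, J. N. [1968]. Stability of $C^\infty$ mappings, III.
\emph{Publ. Math. IH\'ES} 35.

Mather, J. N. [1973]. Stratifications and mappings. In \emph{Dynamical
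Systems} (M. M. Peixoto, ed.), 195--232. Academic Press.

Montaldi, J. [2014]. Bifurcations of relative equilibria near zero
momentum in Hamiltonian systems with spherical symmetry.
\emph{J. Geom. Mech.} 6. arXiv:1311.2247.

Montaldi, J. and M. Rodr\'\i guez-Olmos [2015]. Hamiltonian relative
equilibria with continuous isotropy. arXiv:1509.04961.

Patrick, G. W. and R. M. Roberts [2000]. The transversal relative
equilibria of a Hamiltonian system with symmetry. \emph{Nonlinearity} 13,
2089--2105. arXiv:math/9902098.

Schwarz, G. W. [1975]. Smooth functions invariant under the action of a
compact Lie group. \emph{Topology} 14, 63--68.

Shiffman, B. [1995]. Synthetic projective geometry and Poincar\'e's
theorem on automorphisms of the ball. \emph{Enseign. Math.} 41, 201--215.

Smale, S. [1970]. Topology and mechanics, I. \emph{Invent. Math.} 10,
305--331.

Sommerfeld, M. [2018]. \emph{Equivariant Transversality Theory Applied to
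Hamiltonian Relative Equilibria}. Thesis, Universit\"at Hamburg.

Sommerfeld, M. [2020]. $G$-isotropy of $T$-relative equilibria within
manifolds tangent to spaces with linearly independent weights.
arXiv:2011.04350.

Tougeron, J.-C. [1972]. \emph{Id\'eaux de fonctions diff\'erentiables}.
Springer.

Verdier, J.-L. [1976]. Stratifications de Whitney et th\'eor\`eme de
Bertini--Sard. \emph{Invent. Math.} 36, 295--312.

Wulff, C. [2003]. Persistence of relative equilibria in Hamiltonian
systems with non-compact symmetry. \emph{Nonlinearity} 16, 67--91.

\endgroup
\end{document}
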